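\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\def\qed{\hfill$\Box$\medskip}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\a{{\bf a}}
\def\X{{\bf X}}
\def\Y{{\bf Y}}
\def\W{{\bf W}}
\def\R{{\mathbb R}}
\def\wh{\widehat}

\title{Tokuyama's Identity for Arbitrary Shapes and Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamel and King proved that their factorial $Q$-function in two alphabets of $n$ letters, when indexed by a strict partition with exactly $n$ parts, is a deformed Vandermonde product times a factorial Schur function. We extend this identity to every strict partition, to skew shapes, and to weights depending arbitrarily on the letter and the diagonal. The extension covers every free-fermionic six vertex model with non-degenerate weights. Conversely, we show that among positive weights no other six vertex model has such an identity. In the factorial case we obtain a sum of products with the least possible number of terms.
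\end{abstract}

\section{Introduction}

Tokuyama~\cite{Tok} deformed Weyl's character formula for $GL(n)$ by evaluating a weighted sum over strict Gelfand--Tsetlin patterns as $\prod_{i<j}(x_i+tx_j)\,s_\mu(\x)$. Bump, McNamara and Nakasuji~\cite{BMN} obtained a factorial version from the six vertex model, and Hamel and King~\cite{HK} added a second alphabet. Their theorem is
\begin{equation}\label{HK}
Q_\lambda(\x;\y|\a)=\prod_{1\le i\le j\le n}(x_i+y_j)\ s_\mu(\x|\a),\qquad \lambda=\mu+\delta,\quad \delta=(n,n-1,\ldots,1).
\end{equation}
The left side is a sum over primed shifted tableaux of shape $\lambda$, in which entries $k$ and $k'$ in box $(i,j)$ have weights $x_k+a_{j-i}$ and $y_k-a_{j-i}$. The last factor on the right is a factorial Schur function.

Two hypotheses are built into (\ref{HK}): the partition $\lambda$ has exactly $n$ parts, and the weights have a special form. Later work enlarged the supply of weights. Motegi~\cite{Mot}, Aggarwal, Borodin, Petrov and Wheeler~\cite{ABPW}, and Naprienko~\cite{Nap} treated free-fermionic models with two parameters for each row and two for each column. Symplectic and orthogonal analogues were found in~\cite{HK16,FK18}. These factorisations still concern $n$ parts and particular families of weights. Foley and King~\cite{FK21} introduced $Q$-functions with arbitrary weights $x_{k,c}$ and $y_{k,c}$ on diagonal $c=j-i$, in the spirit of Macdonald's ninth variation~\cite{Mac}, and proved Pfaffian identities for them.

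We remove both hypotheses. The idea is to read (\ref{HK}) as a rule for eliminating primes. For factorial weights the rule turns out to be
\begin{equation}\label{fact}
Q_\lambda(\x;\y|\a)=\sum_{T}\ \prod_{(i,j)}\big(x_{T_{ij}}+\tilde a_{T_{ij}+j-i}\big),\qquad
(\tilde a_1,\tilde a_2,\ldots)=(y_1,\ldots,y_n,a_1,a_2,\ldots),
\end{equation}
for \emph{every} strict $\lambda$, where $T$ runs over unprimed shifted tableaux of shape $\lambda$ with strictly increasing columns. If $\lambda$ has $n$ parts then the first $n$ columns of $T$ are forced, and (\ref{fact}) becomes (\ref{HK}). Theorem~\ref{main} gives the corresponding identity for arbitrary weights and skew shapes. Theorem~\ref{converse} is its converse: a six vertex model with positive weights, varying freely from site to site, has a Tokuyama identity if and only if it is free-fermionic at every site where that condition affects the sum.

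Several ingredients are known. For $\y=\x$, formula (\ref{fact}) is a case of the excited Young diagram formula of Ikeda and Naruse~\cite{IN}, who also use local changes of weights. Our local move is Lusztig's~\cite{Lus}, applied to box-adding operators as in~\cite{BFZ}. Its iterate, Lemma~\ref{exchange}, is a half-line form of the commutation of whirls and curls~\cite{LP}. Refactorisations of this kind are equivalent to domino shuffling~\cite{Propp,CD}, and Lai~\cite{Lai} used the underlying graph move to pass from Aztec rectangles to lozenge tilings for special weights. That the free-fermion condition produces determinants is classical, see~\cite{BO}. To our knowledge the identity for general shapes and weights, its converse, and the optimality statements of Section~\ref{cor} are new.

Section~\ref{tab} describes the tableaux and their relation to the six vertex model. Section~\ref{res} states the two theorems and deduces them from three lemmas, whose proofs occupy Section~\ref{lem}. Section~\ref{cor} treats factorial weights, the classical groups, and the four-parameter weights.

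\section{Tableaux and their weights}\label{tab}

Fix $n$ and write $[n]=\{1,\ldots,n\}$. We identify a strict partition $\lambda$ with its set of non-zero parts, whose size is $\ell(\lambda)$. The shifted diagram of $\lambda$ consists of the boxes $(i,j)$ with $i\le j<i+\lambda_i$, and $(i,j)$ lies on \emph{diagonal} $j-i$. Removing the diagram of a strict partition $\nu\subseteq\lambda$ leaves the skew shape $\lambda/\nu$.

Given an ordered alphabet of primed and unprimed letters, a tableau is a filling in which:
\begin{itemize}
\item[P1] rows and columns are weakly increasing;
\item[P2] no primed letter is repeated in a row;
\item[P3] no unprimed letter is repeated in a column.
\end{itemize}
For arrays $\X=(x_{k,c})$ and $\Y=(y_{k,c})$, with $k\in[n]$ and $c\ge0$, give an entry $k$ on diagonal $c$ the weight $x_{k,c}$, and an entry $k'$ the weight $y_{k,c}$. The weight of a tableau is the product of the weights of its entries. Summing over tableaux of shape $\lambda/\nu$ defines
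\[
\begin{array}{ll}
Q_{\lambda/\nu}(\X;\Y)&\hbox{for the alphabet }1'<1<2'<2<\cdots<n'<n,\\[2pt]
C_{\lambda/\nu}(\X;\Y)&\hbox{for the alphabet }1'<\cdots<n'<1<\cdots<n,\\[2pt]
C_{\lambda/\nu}(\X)&\hbox{for the alphabet }1<2<\cdots<n.
\end{array}
\]
We omit $\nu$ when it is empty, and call tableaux of the last kind \emph{column-strict}. For a partition $\mu$ with at most $n$ parts and an array $\W=(w_{k,c})$, the ninth variation Schur function is
\[
s_\mu(\W)=\sum_T\prod_{(i,j)}w_{T_{ij},\,n+j-i},
\]
summed over ordinary semistandard tableaux of shape $\mu$ with entries in $[n]$. It involves only the $w_{k,c}$ with $k+c>n$.

In a column-strict tableau of shape $\mu+\delta$, column $n$ reads $1,\ldots,n$. Hence row $k$ has entries $k$ up to that column, and the remaining boxes form an arbitrary semistandard tableau of shape $\mu$. Thus
\begin{equation}\label{freeze}
C_{\mu+\delta}(\W)=\prod_{1\le k\le j\le n}w_{k,j-k}\ \ s_\mu(\W).
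\end{equation}

Deleting the primes from the tableaux counted by $Q_\lambda$ gives the fillings from $[n]$ in which:
\begin{itemize}
\item[S1] rows and columns are weakly increasing;
\item[S2] diagonals are strictly increasing.
\end{itemize}
Let $Z_\lambda$ be the sum over these fillings when an entry $k$ on diagonal $c$ has weight
\[
\begin{array}{ll}
d_k&\hbox{if $c=0$},\\
x_{k,c}&\hbox{if the entry on its left is $k$},\\
y_{k,c}&\hbox{if the entry beneath it is $k$},\\
z_{k,c}&\hbox{otherwise}.
\end{array}
\]
For example, the filling
\[
\begin{array}{cccc}1&2&2&3\\&2&3&\end{array}
\qquad\hbox{has weight}\qquad d_1\,y_{2,1}\,x_{2,2}\,z_{3,3}\,d_2\,z_{3,1}.
\]
When primes are restored, an entry of the second kind must stay unprimed, one of the third kind must be primed, and the others are free. So $Z_\lambda=Q_\lambda(\X;\Y)$ if $d_k=x_{k,0}+y_{k,0}$ and $z_{k,c}=x_{k,c}+y_{k,c}$. The weights $z_{1,c}$ never occur, and we call diagonal $c\ge1$ \emph{free-fermionic} if
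\begin{equation}\label{ff}
z_{k,c}=x_{k,c}+y_{k,c}\qquad(2\le k\le n).
\end{equation}

The sum $Z_\lambda$ is the partition function of a six vertex model with sites $(k,c)$, where $k\in[n]$ and $c\ge1$. The edge on the left of $(k,c)$ is occupied when $k$ occurs on diagonal $c-1$. The edge beneath it is occupied when $c$ is a part of the shape formed by the entries $\le k$. The vertex weights are
\[
\begin{array}{|l|c|c|c|c|c|c|}\hline
\hbox{occupied edges}&\hbox{none}&\hbox{all}&\hbox{vertical}&\hbox{horizontal}&\hbox{top, right}&\hbox{left, bottom}\\\hline
\hbox{name}&\mathsf a_1&\mathsf a_2&\mathsf b_1&\mathsf b_2&\mathsf c_1&\mathsf c_2\\\hline
\hbox{weight}&1&y_{k,c}&1&x_{k,c}&z_{k,c}&1\\\hline
\end{array}
\]

Every model with non-zero weights reduces to this one. First divide by $\mathsf a_1$ at each site. Then label the edges beneath and on the left of $(k,c)$ by
\begin{equation}\label{gauge}
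v_{k,c}=\prod_{l\le k}\mathsf b_1(l,c)^{-1}\qquad\hbox{and}\qquad h_{k,c-1}=\mathsf c_2(k,c)\,v_{k,c},
\end{equation}
with $v_{0,c}=1$. Multiply each vertex weight by the labels of its occupied right and bottom edges, and divide by those of its occupied left and top edges. This makes $\mathsf b_1=\mathsf c_2=1$ and gives
\[
(x_{k,c},y_{k,c},z_{k,c})=\frac{h_{k,c}}{h_{k,c-1}\mathsf b_1}\,(\mathsf b_1\mathsf b_2,\ \mathsf a_2,\ \mathsf c_1\mathsf c_2),
\]
so (\ref{ff}) is the usual condition $\mathsf a_1\mathsf a_2+\mathsf b_1\mathsf b_2=\mathsf c_1\mathsf c_2$. With $d_k=h_{k,0}$, the partition function has been multiplied by $\prod_iv_{n,\lambda_i}$. Such a factor is absorbed in any of our sums by rescaling the weights on each diagonal.

\section{Main Results}\label{res}

Let $\X$ and $\Y$ be arrays of indeterminates and put $d_k=x_{k,0}+y_{k,0}$. For $m\ge1$ set $X_{kk}(m)=x_{k,m}$ and $Y_{kk}(m)=y_{k,m}$. For $k<j$ define, by induction on $j-k$,
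\begin{equation}\label{rec}
\begin{gathered}
D_{kj}(m)=X_{k,j-1}(m)+Y_{k+1,j}(m),\\
X_{kj}(m)=X_{k,j-1}(m)\frac{D_{kj}(m+1)}{D_{kj}(m)},\qquad
Y_{kj}(m)=Y_{k+1,j}(m)\frac{D_{kj}(m+1)}{D_{kj}(m)}.
\end{gathered}
\end{equation}
From these we form arrays $\W$ and $\W'$:
\[
w_{k,c}=\begin{cases}d_k&c=0,\\ D_{k,k+c}(1)&1\le c\le n-k,\\ X_{kn}(k+c-n)&c>n-k,\end{cases}
\qquad
w'_{k,c}=\begin{cases}0&c<k,\\ Y_{1k}(c-k+1)&c\ge k.\end{cases}
\]

The recurrence can be solved in terms of staircase shapes. For $i<j$ let $\tau_{ij}(m)$ be the sum over tableaux of shape $(j-i+1,\ldots,2,1)$ in the letters $i'<i<\cdots<j'<j$ with no primes on diagonal $0$. Here entries on diagonal $0$ have weight $1$, and entries $k$, $k'$ on diagonal $c\ge1$ have weights $x_{k,c+m-1}$, $y_{k,c+m-1}$. Put $\tau_{ij}(m)=1$ for $i\ge j$.

\begin{Theorem}\label{main}
a) For every strict partition $\lambda$,
\begin{equation}\label{QC}
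Q_\lambda(\X;\Y)=C_\lambda(\W).
\end{equation}
In particular, for every partition $\mu$ with at most $n$ parts,
\begin{equation}\label{tok}
Q_{\mu+\delta}(\X;\Y)=\prod_{k=1}^nd_k\prod_{1\le k<j\le n}D_{kj}(1)\ \ s_\mu(\W).
\end{equation}
b) For all strict partitions $\nu\subseteq\lambda$ we have $Q_{\lambda/\nu}(\X;\Y)=C_{\lambda/\nu}(\W;\W')$.

\noindent c) For $k<j$ we have $\displaystyle D_{kj}(m)=\frac{\tau_{kj}(m)\,\tau_{k+1,j-1}(m)}{\tau_{k+1,j}(m)\,\tau_{k,j-1}(m)}$ and
\[
X_{kj}(m)=x_{k,m}\frac{\tau_{kj}(m+1)\,\tau_{k+1,j}(m)}{\tau_{kj}(m)\,\tau_{k+1,j}(m+1)},\qquad
Y_{kj}(m)=y_{j,m}\frac{\tau_{kj}(m+1)\,\tau_{k,j-1}(m)}{\tau_{kj}(m)\,\tau_{k,j-1}(m+1)}.
\]
\end{Theorem}

The theorem holds under any specialisation for which the $D_{kj}(m)$ are non-zero. This includes all positive weights, since (\ref{rec}) involves no subtraction. Denominators cannot be avoided in general: for $n=2$,
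\[
\frac{Q_{(3,1)}}{Q_{(2,1)}}=x_{1,1}\,\frac{x_{1,2}+y_{2,2}}{x_{1,1}+y_{2,1}}+x_{2,2}.
\]

The second theorem shows that the class of weights cannot be enlarged. Its hypotheses concern a single value of $n$.

\begin{Theorem}\label{converse}
Let $n\ge2$, and let the weights $d_k,x_{k,c},y_{k,c},z_{k,c}$ be arbitrary positive numbers.

\noindent a) The following are equivalent:
\begin{itemize}
\item[(i)] there is a real array $\W$ with $Z_{\mu+\delta}=Z_\delta\,s_\mu(\W)$ for all $\mu$;
\item[(ii)] there are $\xi_1,\xi_2,\ldots\in\R^n$ with $Z_\lambda=\det(\xi_{\lambda_1},\ldots,\xi_{\lambda_n})$ whenever $\ell(\lambda)=n$;
\item[(iii)] every diagonal $c\ge2$ is free-fermionic.
\end{itemize}
b) There is a real array $\W$ with $Z_\lambda=C_\lambda(\W)$ for all strict $\lambda$ if and only if every diagonal $c\ge1$ is free-fermionic.
\end{Theorem}

Diagonal $1$ is exempt in a) because $z_{k,1}$ does not occur when $\ell(\lambda)=n$.

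For Theorem~\ref{main} we build tableaux one letter at a time. Fix $N\ge\lambda_1$ and take the vector space whose basis is the set of strict partitions with parts at most $N$. Let $u_c$ act on the right, adding a box on diagonal $c$ when the result is a basis element and giving $0$ otherwise. Thus $u_0$ creates a part $1$, $u_c$ changes a part $c\geq1$ into $c+1$, and $u_c=0$ for $c\ge N$. It follows that
\begin{equation}\label{rel}
u_c^2=0,\qquad u_cu_e=u_eu_c\ \ (|c-e|\ge2),\qquad u_cu_{c+1}u_c=u_{c+1}u_cu_{c+1}=0\ \ (c\ge1).
\end{equation}
For a sequence $p=(p(1),p(2),\ldots)$ and $r\ge1$ put
\[
H_r(p)=(1+p(1)u_r)(1+p(2)u_{r+1})\cdots,\qquad E_r(p)=\cdots(1+p(2)u_{r+1})(1+p(1)u_r).
\]

\begin{Lemma}\label{exchange}
Suppose that $D(m)=p(m)+q(m)$ is non-zero for all $m$. Put $\tilde p(m)=p(m)D(m+1)/D(m)$ and $\tilde q(m)=q(m)D(m+1)/D(m)$. Then for $r\ge1$,
\[
H_r(p)\,E_r(q)=E_{r+1}(\tilde q)\,(1+D(1)u_r)\,H_{r+1}(\tilde p).
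\]
\end{Lemma}

For Theorem~\ref{converse} we instead build fillings one diagonal at a time. Let $I=\{i_1<i_2<\cdots\}$ and $J=\{j_1<j_2<\cdots\}$ be the sets of entries on diagonals $c-1$ and $c$. Then $|I|-|J|$ is $1$ if $c$ is a part of $\lambda$, and $0$ otherwise. Condition S1 says that $i_p\le j_p\le i_{p+1}$ for all $p$, where a missing $i_{p+1}$ is read as $\infty$. The weight of diagonal $c$ is $M_c(I,J)=\prod_p\omega_c(i_p,j_p,i_{p+1})$, where
\[
\omega_c(i,j,i')=\begin{cases}x_{j,c}&j=i,\\ z_{j,c}&i<j<i',\\ y_{j,c}&j=i',\\0&\hbox{otherwise.}\end{cases}
\]
If $\alpha$ is a set of parts $\le c$ and $\beta$ a set of parts $>c$, then cutting after diagonal $c$ gives
\begin{equation}\label{cut}
Z_{\alpha\cup\beta}=\sum_{|J|=|\beta|}L^c_\alpha(J)\,R^c_\beta(J).
\end{equation}
Here $L^c_\alpha(J)$ is the total weight of the fillings of diagonals $0,\ldots,c$ that end in $J$, and $R^c_\beta(J)$ is the total weight of their continuations to the later diagonals. The first does not depend on the parts in $\beta$, nor the second on those in $\alpha$. We regard $R^c_{\{b\}}$ as a vector in $\R^n$.

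\begin{Lemma}\label{det}
Let the weights be real, and suppose that all diagonals after $c\ge0$ are free-fermionic. If $\beta=\{\beta_1>\beta_2>\cdots\}$, then $R^c_\beta(J)=\det\big(R^c_{\{\beta_q\}}(j_p)\big)_{p,q}$.
\end{Lemma}

The last lemma gives two tests for (\ref{ff}). A hat denotes the complement in $[n]$, so that $\wh k=[n]\setminus\{k\}$.

\begin{Lemma}\label{test}
Let $n\ge2$ and let the weights be positive. Diagonal $c$ is free-fermionic if either of the following holds.

\noindent a) There is $\phi\in\R^n$ such that $\sum_jM_c(I,\{j\})\phi_j$ is $1$ whenever $|I|=1$ and $0$ whenever $|I|=2$.

\noindent b) There are $g_1,\ldots,g_n>0$ such that $G(J)=\sum_sg_sM_c(\wh s,J)$ satisfies, for $2\le k\le n$,
\[
M_c([n],[n])\,G(\wh{k-1,k})=M_c([n],\wh k)\,G(\wh{k-1})-M_c([n],\wh{k-1})\,G(\wh k).
\]
\end{Lemma}

\noindent{\bf Proof of Theorem~\ref{main}:}
A skew shape can be added box by box along increasing diagonals exactly when it has no two boxes in a column. It can be added along decreasing diagonals exactly when it has no two boxes in a row. Hence the entries $k'$ of a tableau are added by $E_1(Y_{kk})(1+y_{k,0}u_0)$, and the entries $k$ by $(1+x_{k,0}u_0)H_1(X_{kk})$. For $k\le j$ define
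\begin{align*}
A_{kj}&=(1+d_ku_0)(1+D_{k,k+1}(1)u_1)\cdots(1+D_{kj}(1)u_{j-k})\,H_{j-k+1}(X_{kj}),\\
B_{kj}&=E_{j-k+1}(Y_{kj}).
\end{align*}
Since $u_0^2=0$, the function $Q_{\lambda/\nu}(\X;\Y)$ is the coefficient of $\lambda$ in $\nu\,B_{11}A_{11}\cdots B_{nn}A_{nn}$.

Let $r=j-k\ge1$ and apply Lemma~\ref{exchange} to $H_r(X_{k,j-1})E_r(Y_{k+1,j})$. By (\ref{rec}) the result is $E_{r+1}(Y_{kj})(1+D_{kj}(1)u_r)H_{r+1}(X_{kj})$, and its first factor commutes with $u_0,\ldots,u_{r-1}$. Therefore
\[
A_{k,j-1}\,B_{k+1,j}=B_{kj}\,A_{kj}.
\]
Using this for $k=j-1,\ldots,1$ gives $A_{1,j-1}\cdots A_{j-1,j-1}B_{jj}=B_{1j}A_{1j}\cdots A_{j-1,j}$. By induction on $n$,
\[
B_{11}A_{11}\cdots B_{nn}A_{nn}=B_{11}B_{12}\cdots B_{1n}\ A_{1n}A_{2n}\cdots A_{nn}.
\]
On the right, $B_{1k}$ adds entries $k'$ with weights $w'_{k,c}$, and $A_{kn}$ adds entries $k$ with weights $w_{k,c}$. This proves b). Each $B_{1k}$ fixes the empty partition, which gives (\ref{QC}), and (\ref{tok}) follows from (\ref{freeze}).

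Finally, apply (\ref{tok}) with $\mu$ empty to the letters $i,\ldots,j$ and the weights that define $\tau_{ij}(m)$. The recurrence is invariant under translation in $m$, so
\[
\tau_{ij}(m)=\prod_{i\le k<l\le j}D_{kl}(m).
\]
This gives the formula for $D_{kj}$, as well as $\prod_{k<l\le j}D_{kl}=\tau_{kj}/\tau_{k+1,j}$ and $\prod_{k\le l<j}D_{lj}=\tau_{kj}/\tau_{k,j-1}$. Iterating the second line of (\ref{rec}) now gives the rest of c). \qed

\noindent{\bf Proof of Theorem~\ref{converse}:}
Suppose that (\ref{ff}) holds on the stated diagonals. We may redefine the weights $z_{k,c}$ that do not occur, so that $Z_\lambda=Q_\lambda(\X;\Y)$. Theorem~\ref{main} then gives (iii)$\Rightarrow$(i) and the ``if'' half of b).

Next, $C_\lambda(\W)$ is the case $d_k=w_{k,0}$, $x_{k,c}=z_{k,c}=w_{k,c}$, $y_{k,c}=0$ of $Z_\lambda$. These weights satisfy (\ref{ff}), so Lemma~\ref{det} with $c=0$ provides vectors $\xi_b$ such that
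\begin{equation}\label{form}
C_\lambda(\W)=\sum_{|J|=\ell(\lambda)}\ \prod_{j\in J}w_{j,0}\ \det\big(\xi_{\lambda_q}(j_p)\big).
\end{equation}
In (i) we may take $w_{k,c}=1$ for $k+c\le n$. Then (\ref{freeze}) and (\ref{form}) give (ii), once the constant $Z_\delta$ is absorbed into one coordinate of the $\xi_b$.

Now assume (ii). Since $Z_\lambda>0$, any $n$ of the vectors $\xi_b$ form a basis. We prove (iii) in two steps.

\smallskip\noindent\emph{Step 1: diagonals $c>n$.}
For $q=1,2$ consider the matrix $(Z_{\alpha\cup\beta})$, where $\alpha$ runs over sets of $n-q$ parts $<c$ and $\beta$ over sets of $q$ parts $\ge c$. The corresponding exterior products of the $\xi_b$ span $\Lambda^{n-q}\R^n$ and $\Lambda^q\R^n$, so this matrix has rank $\binom nq$. By (\ref{cut}), the $L^{c-1}_\alpha$ therefore span the space of all functions on $q$-subsets of $[n]$.

Write $\xi_c=\sum_{b=c+1}^{c+n}\gamma_b\xi_b$ and put $\phi=\sum_b\gamma_bR^c_{\{b\}}$. By (ii),
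\[
\sum_b\gamma_bZ_{\alpha\cup\{b\}}=Z_{\alpha\cup\{c\}}\quad(|\alpha|=n-1),\qquad
\sum_b\gamma_bZ_{\alpha\cup\{c,b\}}=0\quad(|\alpha|=n-2).
\]
The left sides both have the form $\sum_IL^{c-1}_\alpha(I)\sum_jM_c(I,\{j\})\phi_j$, while $Z_{\alpha\cup\{c\}}=\sum_IL^{c-1}_\alpha(I)$. Since the $L^{c-1}_\alpha$ span, $\phi$ satisfies Lemma~\ref{test} a).

\smallskip\noindent\emph{Step 2: diagonals $2\le c\le n$.}
We use downward induction, so all diagonals after $c$ are free-fermionic. Put $K=L^c_\emptyset([n])$. By Lemma~\ref{det},
\[
0<Z_{\{c+1,\ldots,c+n\}}=K\det\big(R^c_{\{c+n\}},\ldots,R^c_{\{c+1\}}\big).
\]
After a linear change of coordinates we may thus assume that $\xi_b=R^c_{\{b\}}$ for $c<b\le c+n$, and that $Z_\lambda=K\det(\xi_{\lambda_1},\ldots,\xi_{\lambda_n})$.

Fix a set $\alpha=\{\alpha_1>\alpha_2>\cdots\}$ of $n-q$ parts $\le c$. By (\ref{cut}) and Lemma~\ref{det}, the alternating forms
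\[
\sum_{|J|=q}L^c_\alpha(J)\det\big(\eta_s(j_p)\big)\qquad\hbox{and}\qquad K\det(\eta_1,\ldots,\eta_q,\xi_{\alpha_1},\xi_{\alpha_2},\ldots)
\]
agree when the $\eta_s$ are chosen from the basis $\xi_{c+1},\ldots,\xi_{c+n}$. They are therefore equal. Evaluating them on standard basis vectors gives $L^c_{\{b\}}(\wh k)=(-1)^{n-k}K\xi_b(k)$ for $b\le c$, and
\[
L^c_{\{c,c-1\}}(\wh{k-1,k})=K\big(\xi_c(k-1)\xi_{c-1}(k)-\xi_c(k)\xi_{c-1}(k-1)\big).
\]
Consequently
\[
L^c_\emptyset([n])\,L^c_{\{c,c-1\}}(\wh{k-1,k})=L^c_{\{c\}}(\wh k)\,L^c_{\{c-1\}}(\wh{k-1})-L^c_{\{c\}}(\wh{k-1})\,L^c_{\{c-1\}}(\wh k).
\]
After division by $L^{c-1}_\emptyset([n])$, this is the relation of Lemma~\ref{test} b) with
\[
g_s=L^{c-1}_{\{c-1\}}(\wh s)=L^{c-2}_\emptyset([n])\,M_{c-1}([n],\wh s)>0.
\]
This completes the proof of a).

\smallskip
It remains to prove the ``only if'' half of b). If $Z_\lambda=C_\lambda(\W)$ for all $\lambda$, then (\ref{form}) gives (ii), so the diagonals $c\ge2$ are free-fermionic. For $\ell(\lambda)=n-1$, formula (\ref{form}) is an alternating $(n-1)$-linear form in the $\xi_{\lambda_q}$. It therefore equals $\det(\xi_{\lambda_1},\ldots,\xi_{\lambda_{n-1}},\xi_0)$ for some fixed vector $\xi_0$. Thus (ii) remains true if a partition of length $n-1$ is regarded as having a further part $0$. With this convention Step 2 applies to $c=1$, with $g_s=\prod_{k\ne s}d_k$. \qed

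\section{Proofs of Lemmas~\ref{exchange}, \ref{det} and \ref{test}}\label{lem}

\noindent{\bf Proof of Lemma~\ref{exchange}:}
For $r\ge1$ and $f+h\ne0$ we have
\begin{equation}\label{move}
(1+fu_r)(1+gu_{r+1})(1+hu_r)=\Big(1+\frac{gh}{f+h}u_{r+1}\Big)\big(1+(f+h)u_r\big)\Big(1+\frac{fg}{f+h}u_{r+1}\Big),
\end{equation}
because by (\ref{rel}) both sides equal $1+(f+h)u_r+gu_{r+1}+fg\,u_ru_{r+1}+gh\,u_{r+1}u_r$.

The lemma is trivial for $r\ge N$, and we use downward induction on $r$. Write $p^+$ for the sequence $p$ with its first term removed. By the inductive hypothesis and the commutation relations in (\ref{rel}),
\begin{align*}
H_r(p)E_r(q)&=(1+p(1)u_r)\,H_{r+1}(p^+)E_{r+1}(q^+)\,(1+q(1)u_r)\\
&=E_{r+2}(\tilde q^+)\,(1+p(1)u_r)(1+D(2)u_{r+1})(1+q(1)u_r)\,H_{r+2}(\tilde p^+).
\end{align*}
By (\ref{move}), the three middle factors equal $(1+\tilde q(1)u_{r+1})(1+D(1)u_r)(1+\tilde p(1)u_{r+1})$. \qed

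\noindent{\bf Proof of Lemma~\ref{det}:}
Let $e$ be a free-fermionic diagonal, and let $M$ be the $n\times n$ matrix with entries $M(i,j)=\omega_e(i,j,\infty)$. For $i<i'$, condition (\ref{ff}) gives $M(i,j)-M(i',j)=\omega_e(i,j,i')$. We claim that
\begin{equation}\label{minor}
M_e(I,J)=\begin{cases}\det\big(M(i_p,j_q)\big)&|I|=|J|,\\[2pt] \det\big(M(i_p,j_q)\ \big|\ {\bf 1}\big)&|I|=|J|+1,\end{cases}
\end{equation}
where ${\bf 1}$ is a final column of ones.

Subtract from each row the next one. In both cases the determinant reduces to $\det(\omega_e(i_p,j_q,i_{p+1}))_{1\le p,q\le|J|}$. A non-zero term using positions $(p,q)$ and $(p',q')$ with $p<p'$ and $q>q'$ would require $j_q\le i_{p+1}\le i_{p'}\le j_{q'}$, which is false. Only the identity permutation survives, and (\ref{minor}) follows.

Now $R^{e-1}_\beta(I)=\sum_JM_e(I,J)R^e_{\beta\setminus\{e\}}(J)$. In particular $R^{e-1}_{\{b\}}=MR^e_{\{b\}}$ for $b>e$, and $R^{e-1}_{\{e\}}={\bf 1}$. By (\ref{minor}) and the Cauchy--Binet formula, the assertion for $e$ therefore implies the assertion for $e-1$. Downward induction, beginning at $e=\beta_1$ where no parts remain, completes the proof. \qed

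\noindent{\bf Proof of Lemma~\ref{test}:}
We omit the index $c$ throughout.

a) The sets $I=\{n\}$ and $I=\{k-1,k\}$ give $x_n\phi_n=1$ and $x_{k-1}\phi_{k-1}+y_k\phi_k=0$. Hence no $\phi_k$ vanishes. Subtracting the equation for $\{k\}$ from that for $\{k-1\}$ gives $x_{k-1}\phi_{k-1}+(z_k-x_k)\phi_k=0$. Therefore $z_k-x_k=y_k$.

b) Fix $k$, and put $\Pi=\prod_ix_i$ and $\eta=\prod_{i<k-1}x_i\prod_{i>k}y_i$. The definition of $M$ gives
\[
M([n],[n])=\Pi,\qquad M([n],\wh k)=\eta\,x_{k-1},\qquad M([n],\wh{k-1})=\eta\,y_k.
\]
It also shows that $M(\wh s,\wh{k-1,k})$ is $\eta$ for $s\in\{k-1,k\}$ and $0$ otherwise, and that
\[
M(\wh s,\wh t\,)=\begin{cases}0&s<t,\\ \Pi/x_s&s=t,\\ z_s\prod_{i<t}x_i\prod_{t<i<s}y_i\prod_{i>s}x_i&s>t.\end{cases}
\]
After division by $\eta$, the hypothesis reads
\[
\Pi\,(g_{k-1}+g_k)=\sum_sg_s\big[x_{k-1}M(\wh s,\wh{k-1})-y_kM(\wh s,\wh k)\big].
\]
The bracket vanishes for $s<k-1$ and for $s>k$. It equals $\Pi$ for $s=k-1$, and $\Pi(z_k-y_k)/x_k$ for $s=k$. Since $\Pi g_k\ne0$, we obtain $z_k-y_k=x_k$. \qed

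\section{Corollaries}\label{cor}

We begin with the factorial weights $x_{k,c}=x_k+a_c$ and $y_{k,c}=y_k-a_c$, where $a_0=0$.

\begin{Corollary}\label{cfact}
Formula (\ref{fact}) holds for every strict partition $\lambda$.
\end{Corollary}

\noindent{\bf Proof:}
The solution of (\ref{rec}) is $D_{kj}(m)=x_k+y_j$, $X_{kj}(m)=x_k+a_m$ and $Y_{kj}(m)=y_j-a_m$. Hence $w_{k,c}=x_k+\tilde a_{k+c}$. \qed

Taking $y_{k,0}=0$ gives the same formula for the function $P_\lambda(\x;\y|\a)$ of~\cite{HK}, with weights $x_k$ on diagonal $0$. For $\lambda=\mu+\delta$, equation (\ref{freeze}) recovers both parts of the main theorem of~\cite{HK}, and with it the identities of~\cite{Tok,BMN}. For an example outside that range, take $n=3$ and $d_k=x_k+y_k$. The four column-strict tableaux of shape $(2,1)$ give
\[
Q_{(2,1)}=d_1(d_2+d_3)(x_1+y_2)+(d_1+d_2)d_3(x_2+y_3).
\]

An essential feature of (\ref{HK}) is that it separates $\y$ from $\a$. To see how far this persists, let $\ell(\lambda)=r\le n$, and let ${\cal N}$ be the set of strict $\nu\subseteq\lambda$ with $\ell(\nu)=r$ and $\nu_1\le n$. For an entry $k$ on diagonal $c$, call $k+c$ its \emph{level}.
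\begin{itemize}
\item Let $\Delta_\nu(\x;\y)$ be the sum over column-strict tableaux of shape $\nu$ with all levels $\le n$, an entry having weight $x_k+y_{k+c}$.
\item Let $f_{\lambda/\nu}(\x|\a)$ be the sum over column-strict tableaux of shape $\lambda/\nu$ with all levels $>n$, an entry having weight $x_k+a_{k+c-n}$.
\end{itemize}
Thus $\Delta_\delta=\prod_{i\le j}(x_i+y_j)$ and $f_{(\mu+\delta)/\delta}=s_\mu(\x|\a)$.

\begin{Corollary}\label{csep}
We have
\begin{equation}\label{sep}
Q_\lambda(\x;\y|\a)=\sum_{\nu\in{\cal N}}\Delta_\nu(\x;\y)\,f_{\lambda/\nu}(\x|\a).
\end{equation}
Any expression of $Q_\lambda$ as a sum of products of a polynomial in $\y$ and a polynomial in $\a$, with coefficients in ${\mathbb Q}(\x)$, has at least $|{\cal N}|$ terms.
\end{Corollary}

\noindent{\bf Proof:}
In a column-strict tableau, levels increase strictly along rows and weakly down columns. The boxes of level $\le n$ therefore form a shape $\nu\in{\cal N}$. Conversely, if a box of level $>n$ lies immediately to the right of, or beneath, one of level $\le n$, then its entry is automatically weakly, respectively strictly, larger. So the two pieces can be chosen independently, and (\ref{sep}) follows from (\ref{fact}).

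For minimality it suffices to show that both families in (\ref{sep}) are linearly independent over ${\mathbb Q}(\x)$. Order monomials in $\y$ by degree and then lexicographically, with $y_1$ most significant. The leading monomial of $\Delta_\nu$ comes from the entrywise smallest tableau, whose row $i$ is filled with $i$. Its exponent of $y_j$ is the length of column $j$ of $\nu$, so it determines $\nu$.

Order monomials in $\a$ similarly, with the largest index most significant. The shape $\lambda/\nu$ lies in the columns $j>r$, and there the column lengths $l_j\le r$ of $\lambda$ weakly decrease. The entrywise largest tableau has $n-l_j+i$ in box $(i,j)$, and this box contributes $a_{j-l_j}$ to the leading monomial of $f_{\lambda/\nu}$. The indices $j-l_j$ are positive and distinct, so this monomial determines the column lengths of $\lambda/\nu$, and hence $\nu$. \qed

The number $|{\cal N}|$ is at most $\binom nr$, with equality when $\lambda_r>n-r$. The next result shows that a product formula exists only in the range treated in~\cite{HK}.

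\begin{Corollary}
If $0<\ell(\lambda)<n$, then $Q_\lambda(\x;\y|\a)$ is irreducible over ${\mathbb C}$.
\end{Corollary}

\noindent{\bf Proof:}
We use induction on $n$. Let $Q^*$ denote the functions in the letters $2,\ldots,n$, and put $\kappa=(\lambda_2,\lambda_3,\ldots)$. In (\ref{fact}), the variable $y_1$ arises only from an entry $1$ in box $(1,1)$. Hence
\[
Q_\lambda=(x_1+y_1)A+Q^*_\lambda,
\]
where $A$ is free of $y_1$. The leading coefficient of $A$ in $x_1$ is $Q^*_\kappa$, obtained by filling the first row with $1$. Both $Q^*_\lambda$ and $Q^*_\kappa$ are non-zero.

If $Q_\lambda$ is reducible, it has a non-constant factor free of $y_1$. This factor divides $A$ and $Q^*_\lambda$. It is therefore free of $x_1$, and so divides $Q^*_\kappa$. It follows that $\kappa$ is non-empty. By induction $Q^*_\kappa$ is irreducible, so it divides $Q^*_\lambda$.

If $\ell(\lambda)<n-1$ this is impossible, since $Q^*_\lambda$ is irreducible and of larger degree. If $\ell(\lambda)=n-1$, then by (\ref{HK}) each irreducible factor of $Q^*_\lambda$ involves at most one $y_j$. But (\ref{fact}) has no cancellation and $0<\ell(\kappa)\le n-2$, so $Q^*_\kappa$ involves both $y_2$ and $y_3$. This is again a contradiction. \qed

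Expansion (\ref{sep}) carries over to the classical groups. Write $\bar x=x^{-1}$. Let $\epsilon(t)=1$ in the symplectic case and $\epsilon(t)=1+t$ in the odd orthogonal case, and set
\begin{align*}
q_{k,m}&=[t^m]\ \epsilon(t)\,\frac{\prod_{j>k}(1+ty_j)(1+t\bar y_j)}{\prod_{j\ge k}(1-tx_j)(1-t\bar x_j)}\prod_{i=1}^m(1+ta_i),\\
h_{p,m}&=[t^m]\ \frac{\epsilon(t)}{\prod_{j>n-p}(1-tx_j)(1-t\bar x_j)}\prod_{i=1}^{p+m-1}(1+ta_i).
\end{align*}
In determinantal form (compare \cite[Section 6]{HK16}), the factorial $Q$-function of a strict partition of length $r$ is
\[
Q^\epsilon_\lambda=\sum_{1\le k_1<\cdots<k_r\le n}\det\big((x_{k_p}+\bar x_{k_p}+y_{k_p}+\bar y_{k_p})\,q_{k_p,\lambda_s-1}\big)_{1\le p,s\le r}.
\]

\begin{Corollary}
For every strict $\lambda$ of length $r\le n$,
\[
Q^\epsilon_\lambda=\sum_{\nu\in{\cal N}}\Delta_\nu(\x+\bar\x;\,\y+\bar\y)\,\det\big(h_{\nu_p,\lambda_s-\nu_p}\big)_{1\le p,s\le r}.
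\]
\end{Corollary}

\noindent{\bf Proof:}
Put
\[
F_k=\frac{\prod_{j>k}(1+ty_j)}{\prod_{j\ge k}(1-tx_j)},\qquad G_p=\frac{t^{p-1}}{\prod_{j>n-p}(1-tx_j)}.
\]
Take $\a=0$ in (\ref{sep}). The left side is evaluated by Lemma~\ref{det}, with $R^0_{\{b\}}(k)=[t^{b-1}]F_k$. On the right, $\lambda/\nu$ is an ordinary skew shape whose row $p$ has entries between $n+1-\nu_p$ and $n$. These lower bounds increase with $p$, so the flagged Jacobi--Trudi identity~\cite{Wachs} applies and states that
\[
f_{\lambda/\nu}(\x|0)=\det\big([t^{\lambda_s-1}]G_{\nu_p}\big).
\]
This determinant vanishes unless $\nu\subseteq\lambda$. As (\ref{sep}) holds for all $\lambda$ of length $r$, we obtain an identity of exterior products of power series:
\[
\sum_{k_1<\cdots<k_r}\ \prod_p(x_{k_p}+y_{k_p})\ F_{k_1}\wedge\cdots\wedge F_{k_r}=\sum_{n\ge\nu_1>\cdots>\nu_r\ge1}\Delta_\nu\ G_{\nu_1}\wedge\cdots\wedge G_{\nu_r}.
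\]
Replace $x_j$ and $y_j$ by $x_j+\bar x_j$ and $y_j+\bar y_j$, and apply the linear map $F(t)\mapsto(1+t^2)^{-1}F(t/(1+t^2))$. The effect on $F_k$ and $G_p$ is to replace each $1-tx_j$ by $(1-tx_j)(1-t\bar x_j)$, and each $1+ty_j$ by $(1+ty_j)(1+t\bar y_j)$. Pairing with the $r$ functionals $F\mapsto[t^{\lambda_s-1}]\,\epsilon(t)F(t)\prod_{i<\lambda_s}(1+ta_i)$ gives the result. \qed

For $r=n$ only $\nu=\delta$ remains. The determinant is then the flagged Jacobi--Trudi form of a factorial character \cite[Section 2]{HK16}, and we recover the symplectic and odd orthogonal Tokuyama identities.

We turn finally to the four-parameter weights of~\cite{Mot,ABPW,Nap}. In Naprienko's form, with the sign of $a_c$ reversed, they are
\begin{equation}\label{four}
(\mathsf a_1,\mathsf a_2,\mathsf b_1,\mathsf b_2,\mathsf c_1,\mathsf c_2)=(1-b_cx_k,\ y_k-a_c,\ 1+b_cy_k,\ x_k+a_c,\ 1+a_cb_c,\ x_k+y_k).
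\end{equation}
Here the new weights are explicit products, for every shape. Put
\[
\Phi_{kj}(m,c)=\prod_{p=m}^{c-1}(1+a_pb_c)\ \frac{\prod_{l\le k}(1-b_cx_l)}{\prod_{l\le j}(1+b_cy_l)}.
\]

\begin{Corollary}
For the weights (\ref{four}), normalised by (\ref{gauge}), Theorem~\ref{main} holds with
\begin{gather*}
X_{kj}(m)=(x_k+a_m)\frac{\Phi_{k-1,j}(m+1,c+1)}{\Phi_{kj}(m,c)},\qquad
Y_{kj}(m)=(y_j-a_m)\frac{\Phi_{k-1,j}(m+1,c+1)}{\Phi_{k-1,j-1}(m,c)},\\
D_{kj}(m)=(x_k+y_j)\frac{\Phi_{k-1,j}(m,c)}{\Phi_{k,j-1}(m,c-1)},\qquad\hbox{where }c=m+j-k.
\end{gather*}
\end{Corollary}

\noindent{\bf Proof:}
For $j=k$ the first two formulae are the weights produced by (\ref{gauge}). The first line of (\ref{rec}) reduces to
\[
(x_k+a_m)(1+b_cy_j)+(y_j-a_m)(1-b_cx_k)=(x_k+y_j)(1+a_mb_c).
\]
The second line follows by cancellation, using $\Phi_{kj}/\Phi_{k-1,j}=1-b_cx_k$ and $\Phi_{k,j-1}/\Phi_{kj}=1+b_cy_j$ at equal arguments. \qed

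For the weights (\ref{four}), the quotient $Z_{\mu+\delta}/Z_\delta$ of the original model is unchanged when rows are permuted~\cite{ABPW}. In general this symmetry is lost. We close by showing that the loss is unavoidable outside the family (\ref{four}).

Use only the horizontal labels $h_{k,c-1}=\mathsf c_2(k,c)$ to arrange that $\mathsf a_1=\mathsf c_2=1$, which does not change the quotient. Write $p_{r,c}$, $q_{r,c}$ and $e_{r,c}$ for the resulting weights $\mathsf b_2$, $\mathsf a_2$ and $\mathsf b_1$ of row $r$. The weight $e_{r,1}$ does not occur when $\ell(\lambda)=n$.

\begin{Proposition}
Take finitely many, but at least three, rows of positive free-fermionic weights, with distinct sequences $(p_{r,c})_{c\ge1}$. Suppose that for any two of them the quotients $Z_{\mu+(2,1)}/Z_{(2,1)}$ do not depend on the order in which the two rows are stacked. Then there are constants such that, for $c\ge1$,
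\[
p_{r,c}=g_c\frac{x_r+a_c}{1-b_{c+1}x_r},\qquad q_{r,c}=\kappa_rg_c\frac{y_r-a_c}{1-b_{c+1}x_r},\qquad e_{r,c+1}=\kappa_r\frac{1+b_{c+1}y_r}{1-b_{c+1}x_r}.
\]
These are the normalised weights (\ref{four}), up to the scale factors $g_c$ and $\kappa_r$.
\end{Proposition}

\noindent{\bf Proof:}
Put $\pi_r(c)=p_{r,1}\cdots p_{r,c-1}$, and place row $r$ above row $s$. Summing over the occupied edge between the two rows, and using $\mathsf c_1=q_{s,c}+e_{s,c}p_{s,c}$, gives
\[
Z_{(i,j)}=\pi_s(i)\pi_s(j)\big(f(i)-f(j)\big),\qquad f(i)=\sum_{c<i}\frac{\pi_r(c)}{\pi_s(c+1)}\,(q_{s,c}+p_{r,c}\,e_{s,c+1}).
\]
These are the Pl\"ucker coordinates of the plane spanned by the sequences $\pi_s$ and $\pi_sf$. By the assumed symmetry this plane also contains $\pi_r$, so $\pi_r/\pi_s=A_{rs}+B_{rs}f$ for some constants. Taking differences in $c$ gives $p_{r,c}-p_{s,c}=B_{rs}(q_{s,c}+p_{r,c}\,e_{s,c+1})$, that is,
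\[
p_{r,c}=N_{s,c}(B_{rs}),\qquad N_{s,c}(B)=\frac{p_{s,c}+Bq_{s,c}}{1-Be_{s,c+1}}.
\]
This also holds for $r=s$, with $B_{ss}=0$. By positivity each $N_{s,c}$ is an invertible M\"obius map, and $B_{rs}\ne0$ for $r\ne s$ because the rows are distinct. In particular the $p_{r,1}$ are distinct. The map $\Psi_c=N_{s,c}\circ N_{s,1}^{-1}$ sends $p_{r,1}$ to $p_{r,c}$ for at least three $r$, so it does not depend on $s$.

Choose a coordinate $t$ on the common source of the $\Psi_c$ and $N_{s,1}^{-1}$ in which $0$ and $\infty$ are not among their countably many zeros and poles. Then
\[
\Psi_c(t)=g_c\frac{t+a_c}{1-b_{c+1}t},\qquad N_{s,1}^{-1}(t)=\frac{t-x_s}{\kappa_s(t+y_s)}
\]
for suitable constants. Since $N_{s,c}=\Psi_c\circ N_{s,1}$, the three formulae follow from $p_{s,c}=N_{s,c}(0)$, $1/e_{s,c+1}=N_{s,c}^{-1}(\infty)$ and $-q_{s,c}/e_{s,c+1}=N_{s,c}(\infty)$. \qed

\end{document}
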